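\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Arithmetic progressions in sumsets beyond Green's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

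\begin{abstract}
We show that if $A,B\subset\{1,\dots,N\}$ have fixed positive density, then $A+B$ contains an arithmetic progression of length $\exp[\omega(N)(\log N)^{1/2}]$, where $\omega(N)\to\infty$. Green's theorem of 2002 has a constant in place of $\omega(N)$. We also show that a constant is best possible for the set of sums with at least $\eta N$ representations, for every fixed $\eta>0$. The lower bound extends to sets of bounded doubling in any abelian group, when cosets of subgroups are allowed as well as progressions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Bourgain's problem on sumsets: how long an arithmetic progression must $A+B$ contain, when $A$ and $B$ are dense sets of integers? For subsets of $\{1,\dots,N\}$ of fixed density, Bourgain~\cite{Bou} found progressions of length $\exp[c(\log N)^{1/3}]$. The record is due to Green~\cite{Gr}.

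\begin{theorem}[Green]\label{thm:green}
Suppose that $A,B\subset\{1,\dots,N\}$ have size at least $\alpha N$. Then $A+B$ contains an arithmetic progression of length at least $\exp[c(\alpha(\log N)^{1/2}-\log\log N)]$, where $c>0$ is absolute.
\end{theorem}

In the other direction, Ruzsa~\cite{Ru} constructed sets of positive density whose sumset has no progression of length $\exp[(\log N)^{2/3+\eps}]$. Sanders~\cite{Sa} gave a second proof of Theorem~\ref{thm:green}. Croot, \L aba and Sisask~\cite{CLS} gave a third, and used the technique of~\cite{CS} to improve the dependence on the densities. Henriot~\cite{He} carried their result over to sets of small doubling in arbitrary abelian groups. The dependence of almost-periodicity results on the density continues to improve~\cite{Fei,HKL}. For fixed density, however, we know of no lower bound that goes past $\exp[O((\log N)^{1/2})]$. Our main result is that this is not the true order of growth.

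\begin{theorem}\label{thm:integers}
Let $\alpha\in(0,1]$ and $M\geq1$ be parameters, and let $N$ be large enough in terms of them. Suppose that $A,B\subset\{1,\dots,N\}$ have size at least $\alpha N$. Then $A+B$ contains an arithmetic progression of length at least $\exp[M(\log N)^{1/2}]$.
\end{theorem}

The proof uses compactness and gives no explicit rate at which $M$ may grow with $N$. It does not improve the exponent $1/2$.

We obtain Theorem~\ref{thm:integers} from a statement about popular sums. For subsets $A,B$ of a finite abelian group $G$, let $S_\eta(A,B)$ be the set of elements with at least $\eta|G|$ representations in $A+B$. A progression is called proper when its terms are distinct.

\begin{theorem}\label{thm:popular}
For every $\alpha\in(0,1]$ and $M\geq1$ there exist $\eta>0$ and $N_0$ with the following property. Suppose that $A,B$ have density at least $\alpha$ in a finite abelian group $G$ of order at least $N_0$. Then $S_\eta(A,B)$ contains a proper arithmetic progression or a coset of a subgroup, of size at least $\exp[M(\log|G|)^{1/2}]$.
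\end{theorem}

The almost-periodicity proofs of Theorem~\ref{thm:green} place the progression inside $S_\eta(A,B)$ for some $\eta$ depending only on $\alpha$. A variant of Ruzsa's construction shows that no argument with this feature can give Theorem~\ref{thm:integers}, and that the order of quantifiers in Theorem~\ref{thm:popular} cannot be improved.

\begin{theorem}\label{thm:sharp}
For every $\alpha<1/2$ and $\eta>0$ there exists $M$ with the following property. For every large prime $N$, there is a set $A\subset\Z/N\Z$ of density at least $\alpha$ such that $S_\eta(A,A)$ contains no proper arithmetic progression of length at least $\exp[M(\log N)^{1/2}]$.
\end{theorem}

Finally we return to small doubling. When $|A+A|\leq K|A|$, Henriot~\cite[Theorem~5]{He} finds in $A+A$ a progression or a coset of size $\exp[c_K(\log|A|)^{1/2}]$, with an explicit $c_K>0$. For fixed $K$ we have the following improvement.

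\begin{corollary}\label{cor:doubling}
Let $K,M\geq1$ be parameters. Suppose that $A$ is a finite subset of an abelian group with $|A+A|\leq K|A|$, and that $|A|$ is large enough in terms of $K$ and $M$. Then $A+A$ contains a proper arithmetic progression or a coset of a subgroup, of size at least $\exp[M(\log|A|)^{1/2}]$.
\end{corollary}

\section{Overview}

The argument of~\cite{CLS} produces a Bohr set of dimension $O_\alpha(p)$ in which every subset of size $e^p$ has a translate in $A+B$. In $\Z/N\Z$ this Bohr set contains a progression of length about $N^{c/p}$, and balancing the two sizes gives Green's bound. We lower the dimension to $o(p)$, in the following sense.

\begin{theorem}\label{thm:structure}
For every $\alpha,\eps\in(0,1]$ there exist $\eta>0$ and $p_0$ with the following property. Suppose that $p\geq p_0$ and that $A,B$ have density at least $\alpha$ in a finite abelian group $G$. Then there is a family $(T_\rho)_{\rho>0}$ of symmetric subsets of $G$ containing $0$, with $T_\rho+T_{\rho'}\subset T_{\rho+\rho'}$ and
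\[
|T_\rho|\geq(\rho/p)^{\eps p}|G|\qquad(0<\rho\leq1),
\]
such that every subset of $T_1$ of size at most $e^p$ has a translate in $S_\eta(A,B)$.
\end{theorem}

Following~\cite{CLS}, we sample $m\asymp p$ characters, and we use them to model $-A$ and $B$ by functions $a,b$ on a closed subgroup of the $m$-torus. If the theorem fails, there is a random shift $s$, whose law has density at most $e^{O(m)}$, such that $a(x)+b(x+s)\leq1$ up to a tiny error. For Gaussian noise on Gaussian space, this would contradict Borell's reverse hypercontractive inequality~\cite{Bor82}. Our shift has no product structure, and we substitute a three-step argument for that inequality.

First, the entropy bound shows that $s$ is only slightly affected by a Gaussian perturbation at a well-chosen scale. From this we build displacements, applied to both $x$ and $x+s$, which are invisible to $a$ and move $b$ in a prescribed direction. If $b$ is taken as large as possible, these displacements cannot increase it, and this forces its Hessian to have essentially bounded rank (Section~\ref{sec:separated}). Related conditions on Hessians appear in the work of Chatterjee~\cite{Ch} on normal approximation and of Eldan~\cite{El} on gradients of low complexity.

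Second, for such a function $b$, the vector $\nabla b(z+Y)$ stays close to a subspace of bounded dimension determined by $z$. This holds for every random vector $Y$ with uniformly subexponential marginals (Section~\ref{sec:rigidity}).

Third, the geometry of numbers provides such a $Y$ which is uniformly distributed on a subtorus of codimension $o(m)$ (Section~\ref{sec:lattices}). The sets $T_\rho$ are neighbourhoods of this subtorus. The gradient of $a$ at $x+Y$ is spread over many directions, so the two gradients are nearly orthogonal. Integrating along the heat flow then shows that $a(x)$ and $b(x+s)$ are nearly uncorrelated (Section~\ref{sec:correlation}), a contradiction.

These steps are assembled in Section~\ref{sec:long}, and Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}.

\section{Notation}

\textit{Groups.} We write $G$ for a finite abelian group and $H$ for a closed subgroup of a torus. Integrals, norms and convolutions refer to the Haar probability measure, so that $S_\eta(A,B)=\{1_A*1_B\geq\eta\}$.

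\textit{Derivatives.} The group $H$ comes with a Euclidean space $E$ and a continuous homomorphism $E\to H$, which we use to add vectors to points of $H$. All derivatives are taken along $E$. The frequency of a character $\chi$ is the vector $\xi\in E$ with $\chi(y)=e^{i\ip{\xi}{y}}$ for $y\in E$. Unlabelled Fourier sums run over all characters.

\textit{Heat flow.} We let $g$ be a standard Gaussian vector in $E$, independent of everything else, and we put $P_tf(x)=\E f(x+\sqrt t\,g)$. The multiplier of $P_t$ is $e^{-t|\xi|^2/2}$.

\textit{Fields.} A vector or matrix field is a bounded measurable map from $H$ to $E$ or to the endomorphisms of $E$. We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, and $\op{\cdot}$ for the operator norm. The divergence of a matrix field is $(\dv\Phi)_i=\sum_j\partial_j\Phi_{ij}$. The orthogonal projection onto a subspace $U$ is $\Pi_U$.

\textit{Other.} The letter $C$ denotes absolute constants, and $t_+=\max(t,0)$.

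\section{Lattices}\label{sec:lattices}

We first recall the canonical filtration, for which we refer to~\cite[Section~2]{RS}. The quotient of a lattice by a primitive sublattice is its projection orthogonal to that sublattice. A lattice is stable when it has determinant $1$ and all its sublattices have determinant at least $1$. Every lattice $\Lambda$ has a filtration $0=\Lambda_0\subset\dots\subset\Lambda_l=\Lambda$ in which $\Lambda_i/\Lambda_{i-1}$ is $d_i$ times a stable lattice, with $d_1<\dots<d_l$.

Let $\Lambda(\rho)$ be the last $\Lambda_i$ with $d_i\leq\rho$, or $0$ if there is none. It increases with $\rho$. Every quotient of $\Lambda(\rho)$ of rank $r$ has determinant at most $\rho^r$, and every sublattice of $\Lambda/\Lambda(\rho)$ of rank $r$ has determinant at least $\rho^r$.

Regev and Stephens-Davidowitz~\cite[Section~6]{RS} deduced the following statement from Bourgain's slicing conjecture, which has since been proved by Klartag and Lehec~\cite{KL}.

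\begin{theorem}[Regev, Stephens-Davidowitz; Klartag, Lehec]\label{thm:stable}
A stable lattice of rank $n$ has covering radius at most $C\sqrt n$.
\end{theorem}

We need a version that controls every direction. The proof varies the Euclidean structure, in the spirit of~\cite{DR,RS}.

\begin{lemma}[Round fundamental domains]\label{lem:domain}
Let $\Lambda$ be a lattice and $\rho>0$. Then $\Lambda(\rho)$ has a symmetric convex fundamental domain in its span, on which a uniform point $W$ satisfies $\E\ip{W}{e}^2\leq C\rho^2$ for all unit vectors $e$.
\end{lemma}

\begin{proof}
We may assume that $\rho=1$ and that $\Lambda=\Lambda(1)$ has full rank in $\R^n$. For a positive definite form $Q$, let $\phi(Q)=\E\min_{\lambda\in\Lambda}Q(y-\lambda)$, where $y$ is uniform modulo $\Lambda$.

Let $q_1\geq\dots\geq q_n$ be the eigenvalues of $Q$. Let $\delta_1\geq\dots\geq\delta_n$ be the scales $d_i$ of the canonical filtration for $Q$, each repeated according to the rank of its piece. Squared covering radii are subadditive along a filtration, so $\phi(Q)\leq C\sum_j\delta_j^2$ by Theorem~\ref{thm:stable}. If $r$ is the rank of $\Lambda/\Lambda_i$, then $\delta_1\cdots\delta_r$ is the determinant of this quotient for $Q$. Its standard determinant is at most $1$, whence
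\[
\delta_1^2\cdots\delta_r^2\leq q_1\cdots q_r.
\]
After taking logarithms, the left side is linear between consecutive such $r$ and the right side is concave, so the inequality holds for all $r$. By majorization $\sum\delta_j^2\leq\sum q_j$, and thus $\phi(Q)\leq C\tr Q$.

Let $Q$ maximize $\phi$ subject to $Q\geq\Id$ and $\tr Q=2n$, and let $W$ be uniform on the Voronoi cell for $Q$. The minimizing $\lambda$ is almost surely unique, so the derivative of $\phi$ at $Q$ in a direction $Q'$ is $\E Q'(W)$. Moving towards $\Id+n\,ee^T$ gives $n\,\E\ip{W}{e}^2\leq\E Q(W)=\phi(Q)\leq2Cn$.
\end{proof}

\section{Separated pairs}\label{sec:separated}

We begin with three dimension-free properties of the heat flow.

\begin{lemma}\label{lem:heat}
Let $t>0$ and let $f$ be a bounded function on $H$ with values in a Euclidean space. Then
\begin{gather}
\sum_{k\geq0}\frac{t^k}{k!}|\nabla^kP_tf|^2\leq P_t|f|^2,\label{eq:bessel}\\
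|P_tf(x+y)|\leq e^{|y|^2/2t}\big(P_t|f|^2(x)\big)^{1/2}\qquad(y\in E).\label{eq:harnack}
\end{gather}
If $f$ takes values in $[0,1]$, there is a field of matrices $Q_x\geq0$ of trace at most $1$ such that, whenever $|y|,|y'|\leq K$,
\begin{equation}\label{eq:local}
|P_tf(x+y)-P_tf(x+y')|^2\leq O_{t,K}\big(\ip{Q_x(y-y')}{y-y'}\big).
\end{equation}
\end{lemma}

\begin{proof}
The first bound is Bessel's inequality for the Hermite expansion of $g\mapsto f(x+\sqrt t\,g)$. The second follows by applying Cauchy--Schwarz to the density of a shifted Gaussian. For the third, let $F_k=\nabla^kP_tf(x)$ and define $\ip{Q_xe}{e}=\sum_{k\geq1}t^k|F_k(e,\cdot)|^2/k!$. The trace is at most $1$ by~\eqref{eq:bessel}. Now apply Cauchy--Schwarz to the Taylor series
\[
\partial_eP_tf(x+y)=\sum_{k\geq1}\frac{F_k(e,y,\dots,y)}{(k-1)!}
\]
and integrate along the segment from $y$ to $y'$.
\end{proof}

For the rest of this section and the next, all objects (including $H$ and $E$) depend on a suppressed index $n$, unless they are called \emph{fixed}. Limits and $o(1)$ are taken along a nonprincipal ultrafilter. Bounds and implied constants are uniform in $n$, but may depend on fixed parameters. We assume that $m\to\infty$, that $\dim E\leq m$, and that the following hold for a fixed $D\geq1$.
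\begin{itemize}
\item[(H1)] $s$ is a random element of a closed subgroup of $H$ containing the image of $E$, with density at most $e^{Dm}$ on that subgroup.
\item[(H2)] $a:H\to[0,1]$ is smooth and $\|\partial_ea\|_2^2\leq D|e|^2/m$ for all $e\in E$.
\end{itemize}
We let $x$ be uniform on $H$ and independent of all other random variables, and we put $z=x+s$. Then $z$ is also uniform and independent of these variables.

\begin{definition}
Two functions $f,f':H\to[0,1]$ form a \emph{separated pair} when $\E(f(x)+f'(z)-1)_+=o(1)$.

A random vector $Z\in E$, bounded in $L^2$, is \emph{diffuse given $x$} when $\E\ip{Z}{e(x)}^2=o(1)$ for every vector field with $|e|\leq1$.

A matrix field $\Phi$ is \emph{flat} when $\int\op{\Phi}^2=o(1)$ and $\int\Phi^T\Phi\leq O(1/m)\Id$. It is \emph{compact} when for every fixed $\kappa>0$ there is a field $\Phi'$ of bounded rank with $\lim\|\Phi-\Phi'\|_2\leq\kappa$.
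\end{definition}

Equivalently, $Z$ is diffuse given $x$ when $\E\op{\E[ZZ^T\mid x]}=o(1)$. In that case $\E\ip{Q_xZ}{Z}=o(1)$ for the fields $Q_x$ of Lemma~\ref{lem:heat}. Flat fields are bounded in $L^2$, and $P_t$ preserves flatness. By convexity, a pair remains separated when both functions are averaged against the same probability measure.

Replacing $s$ with probability $1/m$ by a uniform element of its subgroup does not change which pairs are separated. In this section we may therefore assume that its density is bounded away from zero for each $n$.

\begin{lemma}[Choice of a scale]\label{lem:scale}
For every fixed $\delta\in(0,1)$ there is $\sigma\leq\delta$, bounded away from $0$, with the following property. If $\bar g$ and $\Theta$ are the mean and covariance of $g$ given $s'=s+\sigma g$, then $\E|\bar g|^2\leq\delta m$ and $\E|\Theta|^2\leq4m$.
\end{lemma}

\begin{proof}
Let $q_t$ be the density of $s+\sqrt t\,g$. Put $S(t)=\int q_t\log q_t\in[0,Dm]$ and $I(t)=\int q_t|\nabla\log q_t|^2$. Integration by parts gives the standard identities~\cite{BE}
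\[
S'=-I/2,\qquad I'=-\int q_t|\nabla^2\log q_t|^2.
\]
By pigeonholing, there is $t=\delta^24^{-j}$ with $0\leq j\leq16D/\delta$ such that $S(t/4)-S(t)\leq\delta m/16$. Since $I$ decreases, $I(t/2)\leq\delta m/2t$. Hence some $\sigma^2\in[t/2,t]$ has both $\sigma^2I(\sigma^2)\leq\delta m$ and $\sigma^4|I'(\sigma^2)|\leq\delta m$. Differentiating the Gaussian density shows that
\[
\bar g=-\sigma\nabla\log q_{\sigma^2}(s'),\qquad\Theta=\Id+\sigma^2\nabla^2\log q_{\sigma^2}(s'),
\]
and the lemma follows.
\end{proof}

The next lemma lets us move one member of a separated pair while the other stays in place.

\begin{lemma}[One-sided displacement]\label{lem:move}
Let $r,\tau>0$ be fixed. Suppose that $\Phi_0$ is flat, and put $v=\dv P_r\Phi_0$. If $(f,f')$ is separated and $\rho:H\to[-1,1]$ is measurable, then $P_\tau f$ and $z\mapsto P_\tau f'(z+\rho(z)v(z))$ form a separated pair.
\end{lemma}

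\begin{proof}
Fix $\delta$ and apply Lemma~\ref{lem:scale}. Put $\Phi=P_r\Phi_0$, $h=g-\bar g$ and
\[
Z=\sigma^{-1}\Phi(x+s')h=\sigma^{-1}\Phi(z+\sigma g)h.
\]
This is bounded in $L^2$ by flatness. We examine it first from $x$ and then from $z$.

Given a field with $|e|\leq1$, let $N=\int\Phi(x+s')^Te(x)e(x)^T\Phi(x+s')\,dx$. Uniformly in $s'$ we have $\tr N=o(1)$ and $\op{N}=O(1/m)$, so $|N|=o(m^{-1/2})$. Therefore
\[
\E\ip{Z}{e(x)}^2=\sigma^{-2}\E\tr(N\Theta)\leq\sigma^{-2}\E|N||\Theta|=o(1),
\]
and $Z$ is diffuse given $x$.

Next write $Z=v(z)+Z'+Z''$, where
\begin{align*}
Z'&=\sigma^{-1}\Phi(z)h+\big(\partial_g\Phi(z)g-v(z)\big),\\
Z''&=\Big(\frac{\Phi(z+\sigma g)-\Phi(z)}{\sigma}-\partial_g\Phi(z)\Big)g-\frac{\Phi(z+\sigma g)-\Phi(z)}{\sigma}\,\bar g.
\end{align*}
Both terms of $Z'$ are bounded in $L^2$. The first is diffuse given $z$, because $\E hh^T\leq\Id$. For a unit vector $e$, the Gaussian quadratic form $\ip{e}{\partial_g\Phi(z)g}$ has mean $\ip{e}{v(z)}$. By~\eqref{eq:bessel}, its variance is at most
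\[
2|\nabla(\Phi^Te)(z)|^2\leq2r^{-1}P_r\big(\op{\Phi_0}^2\big)(z).
\]
Thus $Z'$ is diffuse given $z$.

We estimate $Z''$ by Parseval in $z$, with constants independent of $\delta$. The mean square of its first term is
\[
O\Big(\sigma^2\sum\E\ip{\xi}{g}^4|\wh\Phi g|^2\Big)=O\Big(\sigma^2\sum|\xi|^4|\wh\Phi|^2\Big)=O(\delta^2).
\]
The mean square of its second term is at most
\[
\sum\E\ip{\xi}{g}^2|\wh\Phi\bar g|^2\leq\Big(\sum\E|\wh\Phi\bar g|^2\Big)^{1/2}\Big(\sum\E\ip{\xi}{g}^4|\wh\Phi\bar g|^2\Big)^{1/2}.
\]
On the right, the first sum is $O(\E|\bar g|^2/m)=O(\delta)$ by flatness. The second is $O(1)$, since $\E|\wh\Phi\bar g|^4\leq\E|\wh\Phi g|^4\leq3|\wh\Phi|^4$ by Jensen's inequality. Hence $\|Z''\|_2=O(\delta^{1/4})$.

Finally, apply~\eqref{eq:harnack} to $(f+f'(\cdot+s)-1)_+$. For every fixed $K$ we obtain
\[
\E\sup_{|y|\leq K}\big(P_\tau f(x+y)+P_\tau f'(z+y)-1\big)_+=o(1).
\]
All our vectors are bounded in $L^2$, so we may take $y=\rho(z)Z$ and let $K\to\infty$. By~\eqref{eq:local} and diffuseness, up to errors tending to $0$ in probability, we may replace $P_\tau f(x+y)$ by $P_\tau f(x)$ and $P_\tau f'(z+y)$ by $P_\tau f'(z+\rho(z)(v(z)+Z''))$. Since $|\nabla P_\tau f'|\leq\tau^{-1/2}$, removing $Z''$ costs $O(\delta^{1/4})$. As $\delta$ was arbitrary, we are done.
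\end{proof}

\begin{proposition}[Saturation]\label{prop:saturation}
Suppose that $(a,b)$ is separated. Then there are arbitrarily small fixed $t>0$, and corresponding functions $b_*$, such that $(P_ta,b_*)$ is separated, $\lim\int b_*\geq\frac34\lim\int b$, and $\nabla^2P_rb_*$ is compact for every fixed $r>0$.
\end{proposition}

\begin{proof}
We work in the Hilbert space ultraproduct, that is, with $L^2$-bounded sequences of functions or fields under the norm $\|f\|=\lim\|f\|_2$. The functions $f$ for which $(P_ta,f)$ is separated form a closed convex set $\mK_t$. It contains $P_tb$, it is closed under pairwise maxima, and $P_\tau\mK_t\subset\mK_{t+\tau}$.

Let $d(t)$ be the squared distance from the constant function $2$ to $\mK_t$. This is nonincreasing, so we may take $t$ to be an arbitrarily small point of differentiability. Let $b_*$ be the unique nearest point of $\mK_t$ to $2$. Then
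\[
4-4\lim\textstyle\int b_*\leq d(t)\leq\|2-b\|^2\leq4-3\lim\int b,
\]
which gives the bound on the mean.

\textit{Regularity.} As $\tau\to0$ we have
\[
\lim\sum|\wh b_*|^2(1-e^{-\tau|\xi|^2})=d(t)-\|2-P_\tau b_*\|^2\leq d(t)-d(t+\tau)=O(\tau).
\]
Comparing multipliers gives $\|\nabla P_\tau b_*\|=O(1)$ and $\|\nabla^2P_{\tau/2}b_*\|=O(\tau^{-1/2})$. For $\tau<\tau'$ we also have
\[
\|\nabla P_\tau b_*-\nabla P_{\tau'}b_*\|^2\leq\|\nabla P_\tau b_*\|^2-\|\nabla P_{\tau'}b_*\|^2.
\]
Hence $\nabla P_\tau b_*$ converges in norm, as $\tau\to0$, to some $w$.

\textit{Orthogonality to flat fields.} Let $v=\dv P_r\Phi_0$ with $\Phi_0$ flat. Fix $K$ and put $v_K=v1_{|v|\leq K}$. For small fixed $\tau$, let $f=P_\tau b_*$ and $f^\pm(z)=f(z\pm\tau^{3/4}v_K(z))$. By Lemma~\ref{lem:move}, $\max(f,f^\pm)\in\mK_{t+\tau}$. The function $(2-u)^2$ has derivative at most $-2$ on $[0,1]$, so
\[
2\lim\int(f^\pm-f)_+\leq\|2-f\|^2-d(t+\tau)=O(\tau).
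\]
By Taylor's formula and~\eqref{eq:harnack}, when $\tau^{1/4}K\leq1$ we have
\[
|f^\pm-f\mp\tau^{3/4}\ip{\nabla f}{v_K}|\leq CK^2\tau^{3/2}\big(P_{\tau/2}|\nabla^2P_{\tau/2}b_*|^2\big)^{1/2}.
\]
In the limit, the right side has integral $O(K^2\tau)$. It follows that $\ip{\nabla P_\tau b_*}{v_K}=O_K(\tau^{1/4})$ in the ultraproduct, and so $\ip{w}{v_K}=0$. Now $w$ is a limit of uniformly bounded fields, and $\|v-v_K\|_1\leq\|v\|_2^2/K$. Letting $K\to\infty$ gives $\ip{w}{v}=0$. After an integration by parts, this says that $\Psi=\nabla^2P_rb_*$ is orthogonal to every flat field.

\textit{Small subspaces.} Let $U\subset E$ have dimension $o(m)$, and let $P^U$ denote averaging over translates by $\Pi_Ug$. By (H2), $\|P^Ua-a\|_2^2\leq D\dim U/m=o(1)$. Thus $P^Ub_*\in\mK_t$, and $P^Ub_*=b_*$ by uniqueness of the nearest point. By Parseval this implies $\|\Psi\Pi_U\|=0$. For fixed $\kappa>0$, the least dimension of a subspace with $\|\Psi\Pi_U\|_2>\kappa$ is therefore not $o(m)$. In other words, there is a fixed $\delta>0$ such that
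\begin{equation}\label{eq:small}
\|\Psi\Pi_U\|\leq\kappa\quad\text{whenever}\quad\dim U\leq\delta m.
\end{equation}

\textit{Compactness.} Let $N_k$ be obtained from $\Psi$ by deleting its $k$ largest singular values at each point. If $\Psi$ is not compact, we can choose $k\to\infty$ so that $N=N_k$ has $\|N\|>0$. Note that $\op{N}^2\leq|\Psi|^2/k$ and $\ip{\Psi}{N}=\|N\|^2$. Fix $K$, and let $U$ be spanned by the eigenvectors of $\int N^TN$ with eigenvalue above $K/m$. Then $\dim U=O(m/K)$ and $N(\Id-\Pi_U)$ is flat. Consequently
\[
\|N\|^2=\ip{\Psi}{N\Pi_U}\leq\|\Psi\Pi_U\|\,\|N\|,
\]
which contradicts~\eqref{eq:small} for large $K$.
\end{proof}

\section{Functions with compact Hessian}\label{sec:rigidity}

We keep the conventions of the previous section, and we add a hypothesis with a fixed parameter $R\geq1$.
\begin{itemize}
\item[(H3)] $Y$ is a random vector in $E$, and $\E\exp(|\ip{Y}{e}|/R)\leq2$ for all unit vectors $e$.
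\end{itemize}
The coordinates of $Y$ need not be independent.

\begin{proposition}[Persistence of gradients]\label{prop:rigidity}
Suppose that $b:H\to[0,1]$ is such that $\nabla^2P_rb$ is compact for every fixed $r>0$. Put $w_r=\nabla P_rb$. Then for every fixed $r>0$ and every $Z$ that is diffuse given $x$,
\[
\E\ip{w_r(x+Y)}{Z}=o(1).
\]
\end{proposition}

\begin{proof}
We regard random vectors as functions of $x$ and of an independent variable which determines $Y$. Call such a vector $X$ \emph{tight} when $\E\ip{X}{Z}=o(1)$ for every uniformly bounded $Z$ that is diffuse given $x$. These test vectors $Z$ are preserved by translation in $x$, by $P_t$, and by multiplication by uniformly bounded scalar random variables. Hence so are tight vectors. Tight vectors also form a linear space which is closed under approximation in $L^1$. As $w_r$ is uniformly bounded, a truncation of $Z$ reduces the proposition to the tightness of $w_r(x+Y)$.

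\textit{Derivatives.} We show by induction on $k$ that $\partial_Y^kw_r(x)$ is tight for every fixed $r>0$. For $k=0$ this holds by definition. For $k\geq1$ put $w=w_{r/2}$, $\Psi=\nabla w$ and
\[
\mT\Phi=\big(\partial_Y^{k-1}P_{r/2}\Phi(x)\big)Y.
\]
Then $\partial_Y^kw_r=\mT\Psi$. By Parseval and (H3), $\|\mT\Phi\|_2=O(\|\Phi\|_2)$.

We claim that $\Psi$ can be approximated in $L^2$, to any fixed accuracy, by a sum of boundedly many fields
\begin{equation}\label{eq:rankone}
w(x+y)\,P_tf(x)^T,
\end{equation}
where $y\in E$, $t>0$ is fixed and $f$ is a uniformly bounded vector field. By compactness, $\Psi$ is close to $\Psi\Pi_x$ for some projections $\Pi_x$ of bounded rank. Let $\phi(x,g)=\Pi_xg\,1_{|\Pi_xg|\leq K}$. Then $\E_g\phi=0$ and $\E_g\phi\phi^T\leq\Id$, and for large fixed $K$ the matrix $\E_g\,g\phi^T$ is close to $\Pi_x$. Moreover $\Psi(x)g$ is within $O(\epsilon)$ of $(w(x+\epsilon g)-w(x))/\epsilon$ in $L^2$. By Bessel's inequality, $\Psi$ is therefore close to
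\[
\epsilon^{-1}\E_g\,w(x+\epsilon g)\phi(x,g)^T
\]
for small fixed $\epsilon$. The integrand is uniformly bounded, so we may replace the expectation by an average over a bounded random sample of values of $g$. This gives a sum of terms $w(x+y)f(x)^T$. Now apply $P_t$ with $t$ small. This changes $\Psi$ by $O(t)$, and turns each term into~\eqref{eq:rankone} up to an error $O(\sqrt t)$ in $L^2$. The claim follows.

By Leibniz's rule, the image of~\eqref{eq:rankone} under $\mT$ is a linear combination of the vectors
\[
P_{r/2}\big(c_l\,\partial_Y^{k-1-l}w(x+y)\big),\qquad c_l=\partial_Y^l\ip{P_tf(x)}{Y},\qquad0\leq l<k.
\]
The factor $\partial_Y^{k-1-l}w(x+y)$ is bounded in $L^2$, and is tight by induction. By Parseval and (H3), $c_l$ is within $O(\epsilon)$ in $L^2$ of the corresponding finite difference with step $\epsilon Y$. That difference is bounded in $L^4$ for fixed $\epsilon$, because each $\ip{P_tf(x+j\epsilon Y)}{Y}$ has the same law as $\ip{P_tf(x)}{Y}$. So $c_l$ can be approximated in $L^2$ by uniformly bounded variables. The product is therefore tight, and the induction is complete.

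\textit{Translation.} Fix $\kappa>0$. Let $\psi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,K]$ and to $0$ beyond $2K$. For large fixed $K$, the multiplier $\psi(|\xi|^2)$ changes $w_r$ by at most $\kappa$ in $L^2$. There is a fixed real polynomial $q$ with
\[
|e^{iu}-q(iu)|\leq\kappa\exp\big(|u|/(2R\sqrt{2K})\big)\qquad(u\in\R).
\]
This is Bernstein's weighted approximation theorem. It follows from the Hahn--Banach theorem, since a complex measure with an exponential moment that annihilates all polynomials is zero. By (H3), the multiplier $q(i\ip{\xi}{Y})\psi(|\xi|^2)$ applied to $w_r$ gives $w_r(x+Y)$ up to $O(\kappa)$ in $L^2$.

By Weierstrass's theorem, for any $\kappa'>0$ the function $\psi(u)$ is within $\kappa'e^{-u}$ of a finite linear combination of the $e^{-ju}$, $j\geq1$. Since $e^{-2|\xi|^2}\E|q(i\ip{\xi}{Y})|^2$ is bounded, this replacement costs $O_q(\kappa')$. We have thus approximated $w_r(x+Y)$ by a fixed linear combination of the tight vectors $\partial_Y^kw_{r+2j}(x)$.
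\end{proof}

\section{A correlation inequality}\label{sec:correlation}

We now combine the last two sections into a statement about a single group. The new hypothesis (H4) says that $Y-s$ is close to a variable $\zeta$ which is equidistributed as far as the characters in $\Gamma$ can tell.

\begin{proposition}\label{prop:correlation}
Let $D\geq1$, and let $R$ exceed a suitable absolute constant. There exist $\eta_0=\eta_0(D,R)>0$ and $m_0(D,R)$ with the following property. Suppose that $m\geq\max(m_0,\dim E)$ and that {\rm(H1)--(H3)} hold. Let $\Gamma$ be a finite symmetric set of characters containing the trivial one. Let $\zeta$ be a random element of $H$, on the same probability space as $s$ and $Y$, and suppose that
\begin{itemize}
\item[(H4)] the characters $\chi\in\Gamma$ are orthonormal for the law of $\zeta$, and each satisfies $|\xi|\leq R^{1/4}$ and $\E|\chi(Y-s)-\chi(\zeta)|^2\leq1/R$.
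\end{itemize}
Put $u=\sum_{\chi\in\Gamma}\wh a(\chi)\chi$. If $b:H\to[0,1]$ satisfies $\E(a(x)+b(x+s)-1)_+\leq\eta_0$, then
\begin{equation}\label{eq:correlation}
\frac34\int a\int b\leq\int a(1-a)+\|a-u\|_2+R^{-1/4}.
\end{equation}
\end{proposition}

\begin{proof}
If not, there is a sequence of counterexamples with $m\to\infty$ and with $(a,b)$ separated. Take $t$ and $b_*$ from Proposition~\ref{prop:saturation}, and define
\[
\phi(r)=\E\,P_ru(z-s)\,b_*(z).
\]
For fixed $r>0$ let $v=\nabla P_{r/2}u$ and $w=\nabla P_{r/2}b_*$. Both have $L^2$ norm at most $(2/r)^{1/2}$. Integrating by parts and translating $z$ by $Y$, we get
\[
\phi'(r)=-\tfrac12\E\ip{v(z+Y-s)}{w(z+Y)}.
\]
By (H4) and Parseval, replacing $v(z+Y-s)$ by $v(z+\zeta)$ changes this by at most $R^{-1/2}/r$. For every $z$ and every unit vector $e$, orthonormality and (H2) give
\[
\E_\zeta\ip{v(z+\zeta)}{e}^2\leq\|\partial_ea\|_2^2\leq D/m.
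\]
So $v(z+\zeta)$ is diffuse given $z$, and Proposition~\ref{prop:rigidity} yields $|\phi'(r)|\leq R^{-1/2}/r+o(1)$. We also have $|\phi'|\leq R^{1/2}$ and $|\phi''|\leq R$ everywhere. The second of these bounds makes the $o(1)$ uniform on $[R^{-1},R^3]$, and therefore
\[
|\phi(R^3)-\phi(0)|\leq CR^{-1/2}\log R+o(1).
\]

By (H3), $e^{-R^3|\xi|^2}\E|\chi(Y)-1|^2\leq C/R$ for every $\chi$. Together with (H4), this shows that $P_{R^3}u(z-s)$ is within $CR^{-1/2}$ of $P_{R^3}u(z+\zeta)$ in $L^2$. The latter has mean $\int a$ over $\zeta$, so
\[
\phi(R^3)\geq\int a\int b_*-CR^{-1/2}.
\]
At the other end, $\|P_ta-a\|_2\leq\sqrt{Dt}$ and $(P_ta,b_*)$ is separated, so
\[
\phi(0)\leq\int a(1-a)+\|a-u\|_2+2\sqrt{Dt}+o(1).
\]
For large $R$ and small $t$, the last three displays contradict the failure of~\eqref{eq:correlation}.
\end{proof}

\section{From dense sets to long arithmetic progressions}\label{sec:long}

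\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $F=1_A*1_B$, and let $c>0$ be a small enough absolute constant. Implied constants in this proof are absolute and independent of $c$.

\textit{Parameters.} To each $\delta\in(0,1]$ we attach
\[
\tau=\delta^2,\qquad\beta=\frac{\eps\delta^2}{100},\qquad D=\frac1{\tau\beta},
\]
and the functions $R(\sigma)=\sigma^{-1/\beta}$ and $\eta(\sigma)=\eta_0(D,R(\sigma))$. We then define
\begin{gather*}
\sigma_0=c\alpha\delta,\qquad\sigma_{j+1}=c\min\big(\sigma_j,\ \delta\eta(\sigma_j),\ 1/R(\sigma_j)\big),\\
\delta^+=c\alpha\min\big(\delta,\ \min_{0\leq j\leq1/\beta}\eta(\sigma_j)\big).
\end{gather*}
Let $J=\lceil10^4\alpha^{-6}\rceil$, $\delta_1=1$, $\delta_{i+1}=\delta_i^+$ and $\eta=\delta_{J+1}$. Only finitely many of these quantities occur below, and they depend only on $\alpha$ and $\eps$. We take $p_0$ large in terms of all of them.

\textit{The model at precision $\delta$.} Let $m=\lceil p/\delta^2\rceil$. Since $\sum|\wh F|\leq1$, sampling the Fourier series of $F$ as in~\cite{CLS} and applying the Marcinkiewicz--Zygmund inequality gives characters $\chi_1,\dots,\chi_m$ and coefficients $|c_j|\leq1$ with $\|F-m^{-1}\sum_jc_j\chi_j\|_p=O(\delta)$. Their phases define a homomorphism $\theta:G\to\R^m/\Z^m$, and for $t\in G$ we have
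\begin{equation}\label{eq:almost}
\|F(\cdot+t)-F\|_p=O\big(\delta+m^{-1/2}\operatorname{dist}(\theta(t),0)\big).
\end{equation}

Let $\mL\supset\Z^m$ be the lattice of lifts of $\theta(G)$. For some $j\leq1/\beta$, the ranks of $\mL(\sigma_j)$ and $\mL(\sigma_{j+1})$ differ by at most $\beta m$. Put $\sigma=\sigma_j$, $\sigma'=\sigma_{j+1}$ and $R=R(\sigma)$. Let $E_0\supset E_1$ be the spans of $\mL(\sigma)$ and $\mL(\sigma')$. Let $\Omega_0,\Omega_1$ be the fundamental domains for these two lattices given by Lemma~\ref{lem:domain}.

Our group is $H=(\mL+E_0)/\Z^m$. It is tiled by the translates of $\Omega_0$ by $\theta(G)$, so its Riemannian volume is
\begin{equation}\label{eq:volume}
|\theta(G)|\det\mL(\sigma)=\det(\mL/\mL(\sigma))^{-1}\leq\sigma^{-m}=R^{\beta m}.
\end{equation}
For a function $f$ on $G$, let $\mE f$ be the function on $H$ whose value on $h+\Omega_0$ is the average of $f$ over $\theta^{-1}(h)$. The operator $\mE$ is positive, preserves constants and means, and commutes with translations by $G$.

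Write $P^0$ for the heat flow along $E_0$. Then $\mE^*P^0_{2\tau}\mE$ is convolution with a symmetric probability measure $\mu$ on $G$, and $0\leq\wh\mu\leq1$. If $t$ has law $\mu$, then $\theta(t)$ has the law of $y+\sqrt{2\tau}\,g-y'$, where $g$ is Gaussian in $E_0$ and each of $y,y'$ is uniform in $\Omega_0$. This vector has mean square $O(\delta^2m)$, so~\eqref{eq:almost} gives
\begin{equation}\label{eq:smoothing}
\|F*\mu-F\|_p=O(\delta).
\end{equation}

\textit{Choice of the precision.} Let $\mu_i$ be the measure obtained for $\delta=\delta_i$. Put $f_{J+1}=1_{-A}$ and $f_i=f_{i+1}*\mu_i$. For some $1\leq i\leq J$ we have $\|f_{i+1}\|_2^2-\|f_i\|_2^2\leq1/J$. From now on we use the model at precision $\delta=\delta_i$, and we write $f=f_{i+1}$.

If $x$ is uniform in $G$ and $t$ has law $\mu$, then $\E|f(x+t)-f(x)|^2\leq2/J$. Averaging over thresholds, we find $\lambda\in[\alpha/4,\alpha/2]$ such that $A'=\{f>\lambda\}$ satisfies
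\[
\E|1_{A'}(x+t)-1_{A'}(x)|\leq4\alpha^{-1}\sqrt{2/J}\leq\alpha^2/10.
\]
Put $a=P^0_\tau\mE1_{A'}$ and $b=P^0_\tau\mE1_B$. Since $\int a^2=\ip{1_{A'}}{1_{A'}*\mu}$, we have
\begin{equation}\label{eq:means}
\int a\geq\alpha/2,\qquad\int b\geq\alpha,\qquad\int a(1-a)\leq\alpha^2/20.
\end{equation}
The quadratic form $e\mapsto\|\partial_ea\|_2^2$ has trace at most $1/\tau$. Hence (H2) holds on a subspace $E\subset E_1$ of codimension at most $\beta m$ in $E_1$, and so at most $2\beta m$ in $E_0$.

\textit{The sets $T_\rho$.} Give $E_0$ the norm
\[
|y|_*^2=|\Pi_Ey|^2+R^4|y-\Pi_Ey|^2.
\]
By~\eqref{eq:volume}, $H$ has volume at most $R^{5\beta m}$ in this norm. Let $\Delta=\Z^m\cap E_0$, and let $\Delta'=\Delta(cR)$ be computed in this norm. Let $V$ be the span of $\Delta'$ and $k$ its codimension in $E_0$.

The integer lattice $\Delta'$ has determinant at least $1$. So the quotient $\overline H$ of $H$ by the torus $V/\Delta'$ also has volume at most $R^{5\beta m}$. Its identity component is the torus of the lattice $\Delta/\Delta'$, which has determinant at least $(cR)^k$ and no nonzero vector shorter than $cR$. As $cR\geq R^{5/6}$, we get $k\leq6\beta m\leq\eps p/2$.

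Let $T_\rho$ be the set of $t\in G$ such that $\theta(t)=v+y$ for some $v\in V$ and $y\in E_0$ with $|y|_*\leq c\rho/R$. These sets are symmetric, contain $0$ and satisfy $T_\rho+T_{\rho'}\subset T_{\rho+\rho'}$. For $\rho\leq1$, a ball of radius $c\rho/2R$ in $\overline H$ has volume at least $(\rho/p)^k$, since $p$ is large. Pigeonholing the image of $G$ into such balls gives
\[
|T_\rho|/|G|\geq R^{-5\beta m}(\rho/p)^k\geq(\rho/p)^{\eps p}.
\]

\textit{The random shift.} Suppose for a contradiction that $X\subset T_1$ has size at most $e^p$ and that every translate of $X$ meets $\{F<\eta\}$. Let $x_0$ be uniform in $G$, and choose $t_0\in X$ as a function of $x_0$ so that $s_0=x_0+t_0$ has $F(s_0)<\eta$. Then $s_0$ has density at most $e^p$ on $G$. Let $W'$ be uniform in $\Omega_1$ and independent of $x_0$, and put $s=\theta(s_0)+W'$. This has density at most $e^p$ on the closed subgroup $\theta(G)+E_1$, so (H1) holds.

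By convexity and the bound $1_{A'}\leq4f/\alpha$,
\[
\E\big(a(x)+b(x+\theta(s_0))-1\big)_+\leq4\alpha^{-1}\E\,(F*\mu_{i+1}*\dots*\mu_J)(s_0).
\]
For any function $h$ on $G$ we have $\E|h(s_0)|\leq e\|h\|_p$. By~\eqref{eq:smoothing}, the right side is therefore $O(\alpha^{-1}(\eta+\delta_{i+1}+\dots+\delta_J))=O(\delta^+/\alpha)$. Translation by $W'$ changes $a$ by $O(\sigma'/\delta)$ in $L^2$. Our choice of parameters now gives
\[
\E(a(x)+b(x+s)-1)_+\leq\eta_0(D,R).
\]

\textit{The remaining hypotheses.} Let $W$ be independent of $(x_0,W')$ and uniform on the domain that Lemma~\ref{lem:domain} provides for $\Delta'$ in the norm $|\cdot|_*$. Put $Y=\Pi_EW$. For $e\in E_0$ with $|e|=1$ we have
\[
\E\ip{Y}{e}^2=O(c^2R^2),\qquad\E\ip{W-Y}{e}^2=O(c^2R^{-2}).
\]
Linear functionals on a convex body are subexponential at the scale of their $L^2$ norm, by Borell's lemma~\cite{Bor74}. So (H3) holds.

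Let $\Gamma$ be the set of characters of $H$ whose frequency along $E_0$ has length less than $1/(2\sigma)$. Note that $1/(2\sigma)\leq R^{1/4}$. A nontrivial character that is trivial on $\theta(G)$ factors through $E_0/\mL(\sigma)$. Its frequency then has length at least $2\pi/\sigma$, because quotients of $\mL(\sigma)$ of rank one have determinant at most $\sigma$. Distinct elements of $\Gamma$ thus have distinct restrictions to $\theta(G)$.

Write $\theta(t_0)=v_0+y_0$ with $v_0\in V$ and $|y_0|\leq c/R$, and put
\[
\zeta=W-v_0-\theta(x_0).
\]
Given $x_0$, the element $W-v_0$ is uniform on $V/\Delta'$. Hence the law of $\zeta$ is invariant under $\theta(G)$, and $\Gamma$ is orthonormal for this law. Moreover $(Y-s)-\zeta=(Y-W)-y_0-W'$, so for $\chi\in\Gamma$,
\[
\E|\chi(Y-s)-\chi(\zeta)|^2=O(R^{1/2}\cdot c^2R^{-2})\leq1/R.
\]
This proves (H4).

Finally $\|a-u\|_2\leq\exp(-\tau/8\sigma^2)\leq\alpha^2/20$ and $R^{-1/4}\leq\alpha^2/20$. Proposition~\ref{prop:correlation} and~\eqref{eq:means} now give $3\alpha^2/8\leq3\alpha^2/20$, a contradiction.
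\end{proof}

To pass to progressions we use the dichotomy between elements of large and small order from~\cite[Section~8]{He}.

\begin{proof}[Proof of Theorem~\ref{thm:popular}]
Let $L=\lceil\exp[M(\log|G|)^{1/2}]\rceil$, and apply Theorem~\ref{thm:structure} with $p=2\log L$ and $\eps=(10M)^{-2}$. For $\rho=L^{-2}$ and large $|G|$ we have
\[
|T_\rho|\geq e^{-2\eps p^2}|G|\geq|G|^{1/2}\geq L.
\]
If some $t\in T_\rho$ has order at least $L$, take $X=\{0,t,\dots,(L-1)t\}$. Otherwise adjoin elements of $T_\rho$ one at a time until they generate a subgroup $X$ of size at least $L$. Then $|X|\leq L^2$, and so each element of $X$ is a sum of at most $L^2$ elements of $T_\rho$. In both cases $X\subset T_1$ and $L\leq|X|\leq e^p$, so $S_\eta(A,B)$ contains a translate of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integers}]
Apply Theorem~\ref{thm:popular} modulo a prime in $(4N,8N]$. The sumset lies in $[2,2N]$, so it contains no coset of a nontrivial subgroup. Any modular progression inside this interval is a progression of integers.
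\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:doubling}]
By the modelling theorem of Green and Ruzsa~\cite{GR}, $A$ is Freiman $4$-isomorphic to a subset $A'$ of an abelian group of order $O_K(|A|)$. This induces a Freiman $2$-isomorphism from $A'+A'$ to $A+A$, which preserves proper progressions and cosets. Apply Theorem~\ref{thm:popular} to $A'$.
\end{proof}

\section{Popular sums without long progressions}\label{sec:sharp}

The sets used here are the niveau sets of Ruzsa~\cite{Ru}, with fewer frequencies.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose $\beta>0$ such that a standard Gaussian exceeds $\beta$ with probability greater than $\alpha$. Fix an integer $Q\geq\max(2,10/(\eta\beta^2))$, and put $r=\lceil(\log N)^{1/2}\rceil$, $d=Qr$ and $\lambda=(30Q)^{-d}$. Pick $\gamma\in(\Z/N\Z)^d$ uniformly at random.

For $q\neq0$, call $k\in[-Q,Q]^d\cap\Z^d$ a \emph{relation} for $q$ when $q\,k\cdot\gamma/N$ is within $\lambda$ of an integer. The probability that some $q$ has $r$ relations which are linearly independent modulo $N$ is at most
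\[
N(2Q+1)^{dr}(3\lambda)^r=o(1).
\]
Likewise, with probability $1-o(1)$, no nonzero integer vector $k$ with entries at most $\log N$ in absolute value has $k\cdot\gamma=0$. Fix $\gamma$ with both properties, and let
\[
X(x)=(2/d)^{1/2}\sum_j\cos(2\pi\gamma_jx/N),\qquad A=\{X\geq\beta\}.
\]
By the method of moments $X$ is asymptotically standard Gaussian, so $A$ has density at least $\alpha$. Put $\psi(s)=d^{-1}\sum_j(1+\cos(2\pi\gamma_js/N))$. Since $A=-A$,
\[
1_A*1_A(s)\leq\frac{\E_x(X(x)+X(x+s))^2}{4\beta^2}=\frac{\psi(s)}{2\beta^2}.
\]

Consider a progression of difference $q\neq0$ and length $L\geq(100Q^2)^d$. The relations for $q$ span fewer than $r$ dimensions modulo $N$. So there is a set $I$ of at least $d-r$ coordinates which supports no nonzero relation. Let
\[
\mathcal F(y)=\sum_{|k|<Q}(-1)^k(1-|k|/Q)e^{2\pi iky}\geq0
\]
be the Fej\'er kernel centred at $1/2$, and put $W(s)=\prod_{j\in I}\mathcal F(\gamma_js/N)$.

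When we expand $W$, or $W$ times $1+\cos(2\pi\gamma_js/N)$ with $j\in I$, the coefficients have absolute sum at most $2Q^d$. Each nonconstant character has average at most $1/(\lambda L)$ in absolute value over the progression. Averaging over the progression, we therefore get
\[
\E W=1+o(1),\qquad\E W\psi\leq1/Q+2r/d+o(1)=3/Q+o(1).
\]
Some term $s$ of the progression has $\psi(s)\leq4/Q$, and it lies outside $S_\eta(A,A)$. As $(100Q^2)^d=\exp[O_Q((\log N)^{1/2})]$, the proof is complete.
\end{proof}

\section{Remarks}

The dimension-free constant in Theorem~\ref{thm:stable} is essential to our argument. The parameter $R$ must stay fixed as $m\to\infty$ in Section~\ref{sec:rigidity}, so the bound $O(\sqrt n\log n)$ that was known before~\cite{KL} would not suffice.

The exponent in Bourgain's problem remains between $1/2$ and $2/3$. By Theorem~\ref{thm:sharp}, any further progress must make use of sums with $o(N)$ representations. Even an effective form of our proof would give only a very slowly growing $M$, because the scales in Lemma~\ref{lem:scale} and in Section~\ref{sec:long} are found by nested pigeonholing.

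\end{document}
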